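# Universality of scaling exponents for lattice gases and coupled Burgers equations with degenerate flux Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional lattice gas with vanishing flux Jacobian is expected to behave on large scales like a system of coupled stochastic Burgers equations. Roy, Dhar, Khanin, Kulkarni and Spohn observed this numerically for a two-lane model at one value of its interaction. We prove the prediction at the level of scaling exponents. The result holds at fixed asymmetry, for any number of conservation laws, and for every nearest-neighbor gas with a product steady state and a polynomial local spectral gap. On a ring of size $L$, and for times up to $L^2$, the fluctuations of the integrated currents and the widths of the correlation peaks agree with those of the Burgers system up to a power of $\log L$. The two-lane model is covered for all values of the interaction. The proof does not need the values of the exponents, which are in general unknown.

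## 1. Introduction

Nonlinear fluctuating hydrodynamics describes a one-dimensional system with $n$ conserved densities by expanding its steady state currents to second order and adding diffusion and noise [2]. The first order coefficients form the flux Jacobian. If its eigenvalues are distinct, the modes separate in space. At an umbilic point the eigenvalues coincide, and one is left with a truly coupled system of stochastic Burgers equations. Such systems also describe directed lines [3] and have been proposed for isotropic spin chains [4].

Roy, Dhar, Khanin, Kulkarni and Spohn [1] tested this description on the two-lane gas of Popkov and Schütz [5]. They matched its interaction $\gamma$ to the Burgers coupling $\lambda=2-\gamma^{-1/2}$ and simulated both models at $\gamma=\frac14$. They found the dynamical exponent $z=\frac32$ and matching scaling functions. Further couplings and jump rates are studied in [6, 7, 9]. Longer simulations of the gas then gave $z_1\approx1.456$ and $z_2\approx1.587$ for its two modes [8]. This raises the question whether the gas and the Burgers system have the same exponents at all.

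The rigorous derivations of coupled Burgers equations [10, 11, 12] send the nonlinearity to zero with the lattice spacing, so they do not address this question. At fixed asymmetry, there are comparison theorems between exclusion processes with one conservation law and a common steady state [13, 14]. To our knowledge, no such comparison has been available between an umbilic lattice gas and its Burgers system.

Here we prove one. The second order expansion of the currents determines the size of the fluctuations up to logarithms, and hence determines the scaling exponents. We do not prove that $z=\frac32$ for general couplings, nor that the scaling functions coincide.

The proof couples the two steady states so that their height profiles stay within a power of $\log L$. We follow the dyadic scheme of Komlós, Major and Tusnády [17], but carry it out with smooth maps. The main point is that this static coupling also intertwines the two generators, up to an error controlled by the Dirichlet forms. At length $\ell$ the nonlinearity exceeds the diffusion by a factor $\ell^{1/2}$, while the two steady states differ by $\ell^{-1/2}$. Each of the $\log L$ scales therefore costs only a logarithmic amount.

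Sections 2 and 3 introduce the models. Section 4 states the theorem and reduces it to the intertwining relation, which is proved in Sections 5–7. A discussion and a summary follow. Three auxiliary computations are given in the appendices.

## 2. Coupled stochastic Burgers equations

Let the couplings $G^\alpha_{\beta\gamma}$, with indices in $\{1,\dots,n\}$, be cyclic, that is, symmetric in all three indices. We write $G(x,y)$ for the vector with components $\sum_{\beta,\gamma}G^\alpha_{\beta\gamma}x_\beta y_\gamma$, and $G(x,y,z)=z\cdot G(x,y)$. In terms of the height $h\in\mathbb R^n$, whose slope is the conserved field, the equations read

$$\partial_th=G(\partial_xh,\partial_xh)+D\,\partial_x^2h+B\xi,\qquad D+D^{\rm T}=BB^{\rm T}>0. \tag{2.1}$$

The slope has period $L$, a power of $2$. Thus $h_{x+L}=h_x+Q'$, where the total charge $Q'$ is conserved.

We use the discretization of [19, 1], with mesh $\delta\in\{1,\frac12,\frac14,\dots\}$. For a multiple $r$ of $\delta$, set

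$$\beta^r_x=\tfrac13:\!G(\phi_-,\phi_-)+G(\phi_-,\phi_+)+G(\phi_+,\phi_+)\!:\,,\qquad \phi_\pm=\pm(h_{x\pm r}-h_x)/r. \tag{2.2}$$

Colons denote Wick ordering with respect to Brownian heights, which here subtracts a constant. The dynamics is

$$dh_x=\big(\beta^\delta_x+\delta^{-2}D(h_{x+\delta}-2h_x+h_{x-\delta})\big)dt+\delta^{-1/2}B\,dw_x,\qquad x\in\delta\mathbb Z, \tag{2.3}$$

with independent standard Brownian motions $w_x$, $0\le x<L$. We call its generator $\mathcal L_{\rm B}$ and put $\mathcal E_{\rm B}(v)=\delta^{-1}\sum_x\mathbb E|\partial v/\partial h_x|^2$. Sums over sites always run over one period.

In the steady state, $h$ has the increments of a standard Brownian motion. We need the underlying identity on every grid $\ell\mathbb Z$. Let $s_j=h_{j\ell}-h_{(j-1)\ell}$, $\phi_j=s_j/\ell$ and $\partial_j=\partial/\partial h_{j\ell}$. Gaussian integration by parts gives

$$\partial_j^*:\!P\!:\;=\;:\!(\phi_j-\phi_{j+1})P\!: \tag{2.4}$$

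for polynomials $P$. By cyclicity, the vector field $X_j=\beta^\ell_{j\ell}\cdot\partial_j$ therefore satisfies

$$X_j^*1=H^0_\ell(s_{j+1})-H^0_\ell(s_j),\qquad H^0_\ell(s)=-\tfrac13\ell^{-3}:\!G(s,s,s)\!:\,. \tag{2.5}$$

The sum over $j$ vanishes, which is stationarity. The nonlinearity conserves the sum of the squared slopes, so there is no explosion. The adjoint process has parameters $(-G,D^{\rm T})$.

All our estimates are uniform in $\delta$. They therefore hold for every limit in law as $\delta\to0$. For the identification of this limit with the energy solution of (2.1), see [12, 20].

## 3. Lattice gases at an umbilic point

### 3.1 Assumptions and cyclicity

Each site of the ring carries a variable $\eta_x$ from a finite set, and each state has $n$ integer charges. The generator is $\mathcal L=\sum_x\mathcal L_x$. The term $\mathcal L_x$ changes the pair $(\eta_x,\eta_{x+1})$, conserves its charges, and has rates $c_x$ that depend only on this pair, in the same way for all $x$. A finite range model takes this form after sites are grouped.

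We fix a strictly positive single-site law under which the charges have a nondegenerate covariance, and average with the product measure. Let $\varphi(\eta_x)\in\mathbb R^n$ be the charges, centered and linearly transformed to have unit covariance. The differences of the values of $\varphi$ generate a lattice $\Gamma$, of covolume $|\Gamma|$. Put

$$\mathcal E_x(u)=\tfrac12\,\mathbb E\sum_{\eta'}c_x(\eta,\eta')|u(\eta')-u(\eta)|^2,\qquad \mathcal E=\sum_x\mathcal E_x .$$

We make three assumptions.

- **(H1) Stationarity.** $\mathcal L_x^*1=F(\eta_{x+1})-F(\eta_x)$ for some $F$ with $\mathbb EF=0$. This says that the product measure is stationary on all rings.
- **(H2) Polynomial gap.** On an interval of $m$ sites with fixed total charges, $\operatorname{Var}(u)\le Cm^C\sum_x\mathcal E_x(u)$, the sum running over the bonds of the interval.
- **(H3) Degeneracy.** The flux Jacobian vanishes.

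Tilt the single-site law by $e^{\theta\cdot\varphi}$, and let $\hat F(\theta)$ be the tilted mean of $F$. Since $\mathcal L_x$ conserves the charges, (H1) persists under the tilt. The mean current is therefore

$$\mathbb E_\theta\,\mathcal L_x\varphi(\eta_{x+1})=\mathbb E_\theta\big[\varphi(\eta_{x+1})\big(F(\eta_{x+1})-F(\eta_x)\big)\big]=\nabla\hat F(\theta).$$

This is the Onsager relation of [21]. The density equals $\theta+O(|\theta|^2)$, so (H3) means $\nabla^2\hat F(0)=0$. Hence

$$\hat F(\theta)=\mathsf j\cdot\theta-\tfrac13G(\theta,\theta,\theta)+O(|\theta|^4), \tag{3.1}$$

and the current at density $\phi$ is $\mathsf j-G(\phi,\phi)+O(|\phi|^3)$. Thus $G$ is the coupling assigned by nonlinear fluctuating hydrodynamics. It is automatically cyclic.

The height of the gas is defined by $h_x-h_{x-1}=\varphi(\eta_x)$, with $h_0\in\Gamma$. A transition at the bond $(x,x+1)$ changes only $h_x$. We write $Q=h_L-h_0$.

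### 3.2 Two-lane lattice gas

In the model of [5], $\eta_x=(\eta_{1,x},\eta_{2,x})\in\{0,1\}^2$. Particles jump under exclusion, to the right in lane 1 and to the left in lane 2. The rate is $\gamma>0$ if both lanes show the same pattern on the bond, and $1$ otherwise. At half filling, the states $10$ and $01$ have probability $w/2$ each, and the states $00$ and $11$ have probability $(1-w)/2$ each, where $w=\sqrt\gamma/(1+\sqrt\gamma)$. Take

$$\varphi_1=(\eta_1+\eta_2-1)/\sqrt{1-w},\qquad \varphi_2=(\eta_1-\eta_2)/\sqrt w .$$

Appendix B verifies (H1)–(H3) for every $\gamma>0$ and recovers the couplings found in [1, 8]:

$$G^1=b\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad G^2=b\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\quad \lambda=2-\frac1{\sqrt\gamma},\quad b=\frac{\sqrt w}2 . \tag{3.2}$$

## 4. Universality

### 4.1 Main result

We interpolate all heights linearly. An *observable* is a real function $O$ of the profile such that, for some $a\in\mathbb R^n$ and all constants $c\in\mathbb R^n$,

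$$|O(h)-O(h')|\le\max_{0\le x\le L}|h_x-h'_x|,\qquad O(h+c)=O(h)+a\cdot c .$$

Its centered increment in the steady state is $\Xi(t)=O(h(t))-O(h(0))+t\,a\cdot\mathsf j$. For the Burgers system the last term is omitted. Define

$$M_p(t)=1+\sup_{s\le t}\mathbb E|\Xi(s)|^p .$$

**Theorem 1.** *Consider a lattice gas satisfying* (H1)–(H3) *and the Burgers system* (2.3) *with the coupling $G$ of* (3.1). *Let $0<p\le2$. There is a constant $C$, depending only on the gas, on $D$ and on $p$, such that*

$$\frac{1}{C(\log L)^{C}}\le\frac{M_p^{\rm gas}(t)}{M_p^{\rm B}(t)}\le C(\log L)^C \tag{4.1}$$

*for all $L=4,8,16,\dots$, all $1\le t\le L^2$, all observables and all meshes $\delta$. The same bound holds for the continuum limits.*

Both quantities simulated in [1] are covered. For $O=h_{0,\alpha}$, the variable $-\Xi(t)$ is the centered time-integrated current of mode $\alpha$ through the origin. For $O=\frac12(h_{r,\alpha}-h_{0,\alpha})$, with an integer $r\le L/2$, the sum rule for the correlator $S_{\alpha\beta}(x,t)=\mathbb E\,\varphi_\alpha(\eta_x(t))\varphi_\beta(\eta_0(0))$ gives

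$$\mathbb E\,\Xi(t)^2=\tfrac12\sum_x\min(|x|,r)\,S_{\alpha\alpha}(x,t). \tag{4.2}$$

Here $|x|$ is the distance on the ring. For the Burgers system, $S$ is the correlator of the slopes and the sum carries a factor $\delta$. With $r=L/2$, (4.2) measures the width of peak $\alpha$.

To define exponents, let $L$ be the power of $2$ in $[t^2,2t^2)$. The exponent $1/z_\alpha$ is the limit of $\log M_2(t)/\log t$ for the width of peak $\alpha$. The exponent of the current variance is defined in the same way.

**Corollary 2.**

1. *These exponents exist for the gas if and only if they exist for its Burgers system, and then they are equal. The upper and lower limits agree in any case. In particular, they depend on the gas only through $G$.*
2. *For every $\gamma>0$, the two-lane gas has the exponents of the Burgers system* (3.2). *At $\gamma=\frac19$ its two modes have the same exponents.*
3. *Suppose $G(x,x,x)=\sum_\alpha c_\alpha x_\alpha^3$ in an orthonormal basis. For the current of mode $\alpha$ in the gas, $M_2(t)$ equals $t^{2/3}$ if $c_\alpha\ne0$ and $t^{1/2}$ if $c_\alpha=0$, up to powers of $\log t$.*

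*Proof.* Part 1 and the first claim of part 2 follow from (4.1). For the rest take $D=1$. At $\gamma=\frac19$ one has $G(x,x,x)=b\operatorname{Im}(x_1+ix_2)^3$, so (2.3) is invariant under rotation by $2\pi/3$. The variances are quadratic forms in the direction of the mode, and are therefore isotropic.

In part 3, the components of (2.3) are independent. Apply the theorem again to each component and to the half-filled simple exclusion process whose right and left rates differ by $2c_\alpha$. On $\mathbb Z$, its current variance is of order $t^{2/3}$ if the rates differ [22], and of order $t^{1/2}$ otherwise [23]. By finite speed of propagation the same holds on a ring with $L\ge t^2$. ∎

Part 3 includes the exceptional couplings listed in [1].

### 4.2 The intertwining relation

**Conventions.** Put $K=\log L$. The letter $\Lambda$ stands for a bound of the form $CK^C$, and $\varepsilon$ for one of the form $Ce^{-cK^2}$. The constants may change from line to line, so that $L^C\sqrt\varepsilon$ is again an $\varepsilon$. Appendix C shows that in both models

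$$\mathbb E\,\Xi(s)^4\le C(L+s)^4. \tag{4.3}$$

We may therefore assume that $L$ is large.

By [18], a sum of $L$ bounded i.i.d. centered vectors can be coupled to a Gaussian vector of equal covariance so that their distance exceeds $C\log L+x$ with probability at most $Ce^{-cx}$. We couple $Q$ and $Q'$ in this way. Then $|Q-Q'|\le\Lambda$ except with probability $\varepsilon$. Both models carry the pair $(Q,Q')$ as a frozen label, which no derivative or resampling changes.

Fix $\omega\in\mathbb R^n$. All functions $u,v$ below obey

$$u(h+c)=e^{i\omega\cdot c}u(h),\qquad c\in\Gamma. \tag{4.4}$$

Products such as $\bar vu$ are then defined on profiles modulo $\Gamma$, and we average over this quotient. For continuous heights, $h_0$ is uniform modulo $\Gamma$. We write $(v,u)=\mathbb E\,\bar vu$ and $\|u\|^2=(u,u)$. The operator $\mathcal L_\omega=\mathcal L+i\omega\cdot\mathsf j$ generates the gas with its mean growth removed.

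**Proposition 3.** *There is a joint law for a gas profile $h$ and a Burgers profile $h'$, with marginals within $\varepsilon$ of the steady states in total variation, such that $\max_{[0,L]}|h-h'|\le\Lambda$ except with probability $\varepsilon$. It has the following property.*

*Let $u(h)$ and $v(h')$ be bounded by $1$ and satisfy* (4.4), *where $v$ does so for all $c\in\mathbb R^n$. Set*

$$d_u^2=\mathcal E(u)+e^{-K^{3/2}},\qquad d_v^2=\mathcal E_{\rm B}(v)+e^{-K^{3/2}},\qquad\Delta^2=\mathbb E|u(h)-v(h')|^2.$$

*There are functions $U(h')$ and $V(h)$, bounded by $1$ and within $\varepsilon$ in $L^1$ of $\mathbb E[u|h']$ and $\mathbb E[v|h]$, such that $U$ is smooth with bounded derivatives and*

$$\big|\operatorname{Re}\big[(v,\mathcal L_{\rm B}U)-(V,\mathcal L_\omega u)\big]\big|\le\Lambda\big(d_ud_v+L^{-1}\Delta\min(d_u,d_v)\big). \tag{4.5}$$

### 4.3 Proof of Theorem 1

For $0<q\le1$ let $f=e^{iqO}$ and $\omega=qa$. Define

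$$u=(1-t\mathcal L_\omega)^{-1}f,\qquad v=(1-t\mathcal L_{\rm B}^*)^{-1}f .$$

Both are bounded by $1$. Let $\tau$ be an independent exponential time of mean $t$. Then $\kappa_1=1-\operatorname{Re}(f,u)$ and $\kappa_2=1-\operatorname{Re}(v,f)$ equal $\mathbb E[1-\cos q\Xi(\tau)]$ for the gas and for the Burgers system, respectively. Testing each resolvent equation with its solution gives

$$\|u-f\|^2+t\,\mathcal E(u)=\kappa_1,\qquad\|v-f\|^2+ct\,\mathcal E_{\rm B}(v)\le\kappa_2. \tag{4.6}$$

For $v$ this is justified by a cutoff in the sum of the squared slopes, which commutes with the nonlinearity.

Write $f'=f(h')$ and $f=f(h)$. The resolvent equations also give, up to $\varepsilon$,

$$t(v,\mathcal L_{\rm B}U)-t(V,\mathcal L_\omega u)=\mathbb E\big[(\bar v-\bar f')u-\bar v(u-f)\big]=\mathbb E\big[(\bar v-\bar f')f-\bar f'(u-f)\big].$$

Under the coupling, $\|f-f'\|\le\zeta:=\Lambda q+Le^{-K^{3/2}/2}$. By (4.6), the real part of the last expression is $\kappa_1-\kappa_2$, with an error of at most $\zeta(\sqrt{\kappa_1}+\sqrt{\kappa_2})$.

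Put $x_i=\sqrt{\kappa_i}+\zeta$. Since $\sqrt t\le L$, we have $\sqrt t\,d_u\le Cx_1$, $\sqrt t\,d_v\le Cx_2$ and $\Delta\le x_1+x_2$. Now (4.5) yields $|x_1^2-x_2^2|\le\Lambda x_1x_2$. Hence $x_1\le\Lambda x_2$ and $x_2\le\Lambda x_1$. For every fixed $A$, we conclude that

$$\kappa_1\le\Lambda(\kappa_2+q^2),\qquad\kappa_2\le\Lambda(\kappa_1+q^2),\qquad L^{-A}\le q\le1. \tag{4.7}$$

For $p=2$ take $q=L^{-4}$. By (4.3), $2\kappa_i/q^2=\mathbb E\,\Xi(\tau)^2+O(1)$. For $p<2$ use

$$|x|^p=c_p\int_0^\infty(1-\cos qx)\,q^{-1-p}dq .$$

The range $q>1$ contributes $O(1)$ to the average. By (4.3), so does the range $q<L^{-A}$ if $A$ is large. In both cases, (4.7) shows that the values of $1+\mathbb E|\Xi(\tau)|^p$ in the two models agree up to a factor $\Lambda$. By (4.3), this passes to the limit $\delta\to0$.

Finally, let $m(s)=\mathbb E|\Xi(s)|^p$. Stationarity of the increments gives $m(s)\le\lceil s/t\rceil^2M_p(t)$ and $m(s)\le2m(r)+2m(r+s)$. Average the first inequality over $s=\tau$, and the second over $r\in[0,t]$. It follows that $1+\mathbb E\,m(\tau)$ and $M_p(t)$ agree up to absolute constants. ∎

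## 5. From particles to continuous heights

Let $R$ be the power of $2$ in $[K^{10},2K^{10})$. The coupling of Proposition 3 is a Markov chain $h=h^0,h^1,\dots,h^5=h'$ with five steps:

1. Retain the heights on $R\mathbb Z$.
2. Replace them by continuous heights sampled at the midpoints.
3. Map these deterministically to a Gaussian profile.
4. Sample midpoints once more.
5. Fill in Gaussian bridges down to the mesh $\delta$.

For each step we specify a law of $(h^k,h^{k+1})$ within $\varepsilon$ of its law in the chain. Using that law, and starting from $u^0=u$ and $v^5=v$, we set

$$u^{k+1}=\mathbb E[u^k|h^{k+1}],\qquad v^k=\mathbb E[v^{k+1}|h^k],\qquad U=u^5,\qquad V=v^0 .$$

We write $A\approx A'$ if $|A-A'|\le\Lambda d_ud_v$. The local variances and gradients of $u^k$ will be bounded by $\Lambda d_u$ going forward, and those of $v^k$ by $\Lambda d_v$ going backward. The proofs of these bounds use none of the relations $\approx$, so we may use the bounds throughout.

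### 5.1 Local forms

A *window* $W$ is a set of consecutive variables, and $E_W$ is the conditional expectation given all others. For the gas, the heights at the two ends are kept fixed. We write $W\subset W'$ if $E_{W'}E_W=E_{W'}$. For a real function $g$ of the local states or increments, put

$$\|u\|_W=\|u-E_Wu\|,\qquad[g]_W=\mathbb E\big[g\,u\,E_W\bar v\big].$$

We call $g$ *centered in $W$* if $\mathbb E|E_Wg|\le\varepsilon$. We say that it has *size* $\sigma$ if $\mathbb E(|g|-\sigma)_+^2\le\varepsilon$.

**Lemma 4.** *Let $|u|,|v|\le1$.*

(a) *If $X$ is a jump generator or a vector field acting inside $W$, then $E_WX^*1=0$ and*
$$(v,Xu)=[X^*1]_W+(v-E_Wv,Xu).$$

(b) *If $g$ has size $\sigma$ and is centered in $W\subset W'$, then $|[g]_W-[g]_{W'}|\le\sigma\|u\|_{W'}\|v\|_{W'}+\varepsilon$.*

(c) *If each $g_j$ has size $\sigma$ and is centered in a window contained in both $W_{j-1}$ and $W_j$, then*
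$$\Big|\sum_j[g_{j+1}-g_j]_{W_j}\Big|\le2\sigma\sum_j\|u\|_{W_j}\|v\|_{W_j}+\varepsilon .$$

(d) *Changing the measure by $\varepsilon$ in total variation changes $\|u\|_W^2$, $[g]_W$ and $(v-E_Wv,Xu)$ by $\varepsilon$, provided $g$ and $Xu$ have second moments at most $L^C$ under both measures.*

*Proof.* Part (a) holds because $X$ commutes with multiplication by functions of the outside variables. For (b), let $e=E_Wv-E_{W'}v$. Then $\|e\|\le\|v\|_{W'}$, and centering gives $\mathbb E[gu\bar e]=\mathbb E[g(u-E_Wu)\bar e]+O(\varepsilon)$. For (c), use (b) to move each $g_j$ to its own window. The sum then telescopes. The quantities in (d) are averages over a configuration and a conditionally independent resampling of $W$. The law of this pair changes by at most $3\varepsilon$. ∎

For heights on a grid with increments $s_j$, we define

$$\mathcal C[F](v,u)=\sum_j\big[F(s_{j+1})-F(s_j)\big]_{\{j\}}. \tag{5.1}$$

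If the increments are exchangeable, each bracket is centered. We also put $N(u)^2=\sum_j\|u\|_{W_j}^2$, where $W_j$ consists of a fixed number of blocks of length $R$ around $jR$. The bounds on $N$ below hold for any fixed number of blocks.

### 5.2 Block variables

Let $\pi^0_\ell$ be the centered Gaussian density on $\mathbb R^n$ with covariance $\ell$. The symbol $\doteq$ denotes equality up to $\varepsilon(1+|s|)^{-n-4}$. The following local limit theorem is proved in Appendix A.

**Lemma 5.** *For dyadic $\ell\in[R/2,L]$ there are a probability density $\pi_\ell$ and a function $H_\ell$ with the following properties, where $F_\ell=H_\ell-\mathsf j\cdot\nabla\log\pi_\ell$.*

(a) *One has $\pi_\ell(s)=\pi_\ell^0(s)(1+e_\ell(s/\sqrt\ell))$, with $\|e_\ell\|_{C^k}\le C_kK^3\ell^{-1/2}$ for every $k$. Moreover $|H_\ell-H^0_\ell|\le\Lambda\ell^{-2}$.*

(b) *For $s$ in the coset of $\Gamma$ that carries the gas increment $h_\ell-h_0$,*
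$$\mathbb P(h_\ell-h_0=s)\doteq|\Gamma|\,\pi_\ell(s),\qquad\mathbb E[F(\eta_1);\,h_\ell-h_0=s]\doteq|\Gamma|\,F_\ell(s)\pi_\ell(s).$$

(c) *For $A_\ell=1$, $H_\ell$ or $F_\ell$, one has $(A_\ell\pi_\ell)*\pi_\ell\doteq A_{2\ell}\pi_{2\ell}$. This remains true if the integral is replaced by $|\Gamma|$ times the sum over any coset of $\Gamma$. The same sum of $\pi_\ell$ alone is $1+O(\varepsilon)$.*

### 5.3 First step: block sums

Let $X_j$ be the sum of the $\mathcal L_x$ with $(j-1)R<x\le jR$. It acts inside the blocks $j$ and $j+1$. By (H1),

$$X_j^*1=F(\eta_{jR+1})-F(\eta_{(j-1)R+1}).$$

The rates are bounded, so $\sum_j\|X_ju\|^2\le\Lambda d_u^2$. By (H2), $N(u)\le\Lambda d_u$. If $W$ is a union of blocks, the projection $E_W$ preserves the functions of $h^1$ and hence commutes with $\mathbb E[\,\cdot\,|h^1]$. In particular, $N(u^1)\le N(u)$.

By Lemma 5(b), $F(\eta_{(j-1)R+1})-F_R(s_j)$ is centered in block $j$. Lemma 4(a)–(c) now gives

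$$(V,\mathcal Lu)\approx\mathcal C[F_R](v^1,u^1). \tag{5.2}$$

### 5.4 Second step: midpoints

Let $\nu$ be the probability measure on heights over $\frac R2\mathbb Z$ whose weight is the product of $\pi_{R/2}$ over all increments. The heights on $R\mathbb Z$ are summed over their cosets of $\Gamma$ and form $h^1$. The midpoints are integrated over $\mathbb R^n$ and form $h^2$.

By Lemma 5(b),(c), applied one factor at a time, the first marginal is within $\varepsilon$ of the gas law. We set $u^1=0$ on profiles which the gas cannot take. In the same way, the second marginal is within $\varepsilon$ of the measure $\mu_R$ with weight $\prod_j\pi_R(s_j)$. Under $\mu_R$ the heights are continuous, while the total $Q$ is still summed over its coset.

Given $h^2$, the heights of $h^1$ are independent. The derivative of $u^2$ with respect to one midpoint is the conditional covariance of $u^1$ with the logarithmic derivative of the weight. The latter involves only the two neighboring heights, and by Lemma 5(a) its conditional variance is at most $C/R$. Hence $u^2$ is smooth, with bounded derivatives, and

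$$|\nabla u^2|\le L,\qquad\|\nabla u^2\|\le CN(u^1)+\varepsilon,\qquad N(v^1)\le\Lambda\|\nabla v^2\|+\varepsilon. \tag{5.3}$$

For the last bound, commute $E_W$ with $\mathbb E[\,\cdot\,|h^1]$ and enlarge $W$ so that it ends at midpoints. Then use the Poincaré inequality for a bounded perturbation of a Gaussian measure. Enlarging windows in this way also bounds the local variances of $u^1$ and $v^2$ under $\nu$.

The forms $\mathcal C[F_R](v^1,u^1)$ and $\mathcal C[F_R](v^2,u^2)$ can both be evaluated under $\nu$ on the same pair $(v^2,u^1)$, up to $\varepsilon$. Write $y_k$ for the height at $kR$. By Lemma 5(c), the functions

$$F_R(y_j-y_{j-1})-F_{R/2}(y_j-y_{j-1/2}),\qquad F_R(y_{j+1/2}-y_{j-1/2})-F_{R/2}(y_j-y_{j-1/2})$$

are centered in $\{j-\frac12\}$ and $\{j\}$, respectively. Their difference is thus centered in $\{j-\frac12,j\}$, and it has size $\Lambda$. Lemma 4(b),(c) gives

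$$\mathcal C[F_R](v^1,u^1)\approx\mathcal C[F_R](v^2,u^2). \tag{5.4}$$

From now on we translate $h^2$ by $R/2$, so that it lives on $R\mathbb Z$.

It remains to remove the mean current. Under $\mu_R$, the function $(-\mathsf j\cdot\partial_j)^*1$ is the difference of $F_R-H_R$ at $s_{j+1}$ and at $s_j$. By Lemma 4(a),

$$\mathcal C[F_R-H_R](v^2,u^2)\approx-\sum_j(v^2,\mathsf j\cdot\partial_ju^2)=-i\omega\cdot\mathsf j\,(v^2,u^2).$$

The equality is an integration by parts. It uses that $v^2$ satisfies (4.4) for all real $c$, because steps 3–5 commute with all shifts of the height. Since $(v^2,u^2)=(V,u)+O(\varepsilon)$, we arrive at

$$(V,\mathcal L_\omega u)\approx\mathcal C[H_R](v^2,u^2). \tag{5.5}$$

## 6. Transport to the Gaussian measure

### 6.1 The map

Let $\ell$ be dyadic with $R\le\ell\le\ell_*:=L/4$. Under the measure $\mu_\ell$, the heights on $\ell\mathbb Z$ have weight $\prod_j\pi_\ell(s_j)$, with $Q$ summed as before. The other heights on $R\mathbb Z$ are filled in by independent Gaussian bridges.

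A window at level $\ell$ resamples heights on $\ell\mathbb Z$ and keeps the bridges fixed. The corresponding derivative $\partial_j^\ell$ is taken along the tent function of height $1$ and half-width $\ell$ centered at $j\ell$. The Cauchy–Schwarz and Poincaré inequalities give

$$\sum_j|\partial^\ell_ju|^2\le\ell\,|\nabla u|^2,\qquad\sum_j\|u\|_{W_j}^2\le C\ell^2\|\nabla u\|^2 \tag{6.1}$$

for level $\ell$ windows $W_j$ of at most three sites around $j$.

We use Moser's construction [25]. Let $\rho_0$ be a standard Gaussian density and $\rho_0(1+e)$ a probability density. The function $e$ may depend on parameters, and is assumed small in $C^4$, jointly in all variables. With $P_s$ the Ornstein–Uhlenbeck semigroup, the field $\Psi=\int_0^\infty\exp(-s)P_s\nabla e\,ds$ solves $\operatorname{div}(\rho_0\Psi)=-\rho_0e$. The flow of $-\Psi/(1+(1-r)e)$ over $0\le r\le1$ therefore carries $\rho_0(1+e)$ to $\rho_0$. It differs from the identity by $O(\|e\|_{C^4})$ in $C^2$, again jointly with the parameters.

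Apply this, in units of $\sqrt\ell$, to the conditional law of $h_{(2J-1)\ell}$ given its two neighbors on $\ell\mathbb Z$. By Lemma 5(a), it is made Gaussian by a displacement $m_J=m(s_{2J-1},s_{2J})$ with

$$|m|+\ell^{1/2}|\nabla m|+\ell\,|\nabla^2m|\le CK^3. \tag{6.2}$$

Let $\Phi_\ell$ add, for every $J$, the tent at $(2J-1)\ell$ multiplied by $m_J$. By Lemma 5(c), it carries $\mu_\ell$ to within $\varepsilon$ of $\mu_{2\ell}$.

At the level $\ell_*$ we apply the construction jointly to $h_{L/4},h_{L/2},h_{3L/4}$, given $h_0$ and $Q$. Then we add $(Q'-Q)x/L$. This map $\Phi_*$ carries $\mu_{\ell_*}$ to within $\varepsilon$ of the Gaussian measure with total charge $Q'$. The third step of the chain is the composition of all these maps, in the order of increasing $\ell$.

The map $\Phi_\ell$ reads only heights on $\ell\mathbb Z$, and earlier maps leave those unchanged. So the displacements simply add. Each is at most $\Lambda$ on $[0,L]$ when $|Q-Q'|\le\Lambda$. Its Jacobian has Euclidean operator norm at most

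$$CK^3\ell^{-1/2}(\ell/R)^{1/2}\le CK^{-2}.$$

There are $O(K)$ scales, so every partial composition has a Jacobian within $\frac12$ of the identity.

Let $u_\ell,v_\ell$ be the functions $u^2,v^2$ transported to level $\ell$, so that $u_\ell=u_{2\ell}\circ\Phi_\ell$. Their gradients, and those of $u^3,v^3$, are comparable pointwise to those of $u^2,v^2$, uniformly in $\ell$. By (5.3) and (7.1) below, they are bounded by $CL$, and

$$\|\nabla u_\ell\|\le\Lambda d_u,\qquad\|\nabla v_\ell\|\le\Lambda d_v. \tag{6.3}$$

A form evaluated on $(v_\ell,u_\ell)$ always refers to $\mu_\ell$.

### 6.2 Coarse-graining the nonlinearity

Put $X^\ell_j=\beta^\ell_{j\ell}\cdot\partial_j^\ell$. Fix $J$ and label the sites $2J-1,2J,2J+1$ by $-,0,+$. Write the four adjacent slopes at level $\ell$ as $x+y$, $x-y$, $x'+y'$, $x'-y'$. Then $\partial_J^{2\ell}=\partial_0+\frac12(\partial_-+\partial_+)$, and the slope differences in (2.4) are

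$$f_-=2y,\qquad f_0=x-x'-y-y',\qquad f_+=2y'.$$

Set $Z_J=\frac12G(x,y)\cdot\partial_-$, so that $Z_{J+1}=\frac12G(x',y')\cdot\partial_+$. Define

$$\hat X_J=\big(\tfrac12X^\ell_{2J-1}-Z_J\big)+X^\ell_{2J}+\big(\tfrac12X^\ell_{2J+1}+Z_{J+1}\big).$$

Clearly $\sum_J\hat X_J=\sum_jX_j^\ell$. Expanding the quadratic polynomials gives

$$\hat X_J-X_J^{2\ell}=\sum_{i,i'\in\{-,0,+\}}:\!G(k_{ii'},f_i)\!:\cdot\,\partial_{i'}, \tag{6.4}$$

where $k_{ii'}=-k_{i'i}$ and

$$k_{-0}=\frac{2y-y'-4x-2x'}{12},\qquad k_{+0}=\frac{2y'-y+4x'+2x}{12},\qquad k_{+-}=\frac{3x+3x'+y'-y}{24}.$$

For any of our measures, define

$$\mathcal S_\ell(v,u)=\sum_J\sum_{i,i'}\mathbb E\,G(k_{ii'},\partial_i\bar v,\partial_{i'}u).$$

Under $\mu_\ell$ or the Gaussian measure, integrate by parts. The second derivatives of $u$ cancel, because $k$ is antisymmetric and $G$ is symmetric. Hence $\mathcal S_\ell(v,u)=\sum_J(v,Y_Ju)$, with vector fields $Y_J$ that act in the window $\{-,0,+\}$ and satisfy $Y_J^*1=0$. For the Gaussian measure, (2.4) shows that $Y_J$ is the right side of (6.4). In that case,

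$$\sum_j(v,X_j^Ru)=\sum_j(v,X_j^{\ell_*}u)+\sum_{R\le r<\ell_*}\mathcal S_r(v,u), \tag{6.5}$$

where $r$ is dyadic.

### 6.3 Comparison at one scale

Under $\mu_\ell$ we define

$$\mathcal A_\ell(v,u)=\mathcal C[H_\ell](v,u)+\sum_j(v-E_{\{j\}}v,X_j^\ell u)=\sum_j\big\{(v,X_j^\ell u)+[\rho_j]_{\{j\}}\big\}, \tag{6.6}$$

with $\rho_j=H_\ell(s_{j+1})-H_\ell(s_j)-(X^\ell_j)^*1$. The two expressions agree by Lemma 4(a). The first shows that $\mathcal A_R(v^2,u^2)\approx\mathcal C[H_R](v^2,u^2)$.

**Lemma 6.** *Uniformly in the dyadic scales $R\le r\le\ell<\ell_*$,*

$$\mathcal A_\ell(v_\ell,u_\ell)\approx\mathcal A_{2\ell}(v_{2\ell},u_{2\ell})+\mathcal S_\ell(v_\ell,u_\ell), \tag{6.7}$$

$$\mathcal S_r(v_\ell,u_\ell)\approx\mathcal S_r(v_{2\ell},u_{2\ell}),\qquad\mathcal S_r(v_{\ell_*},u_{\ell_*})\approx\mathcal S_r(v^3,u^3). \tag{6.8}$$

*Proof.* We first count powers. Call the *Gaussian value* of an expression its value for $e_\ell=0$, $m=0$ and $H=H^0$. In the variables $s_j/\sqrt\ell$, the coefficients of our vector fields carry a factor $\ell^{-1}$. The functions $H$ and $X^*1$ carry a factor $\ell^{-3/2}$. By Lemma 5(a) and (6.2), the deviation from the Gaussian value is bounded by this factor, times $\Lambda\ell^{-1/2}$, times a fixed polynomial in the $|s_j|/\sqrt\ell$. These variables have Gaussian tails. Thus the deviations have size

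$$\Lambda\ell^{-3/2}\ \text{ for coefficients},\qquad\Lambda\ell^{-2}\ \text{ for }H\text{ and }X^*1. \tag{6.9}$$

For example, $\rho_j$ has size $\Lambda\ell^{-2}$, since its Gaussian value vanishes by (2.5).

By Lemma 4(d), we may evaluate the first expression for $\mathcal A_{2\ell}$ under the image of $\mu_\ell$. Pull it back through $\Phi_\ell$. The field $X_J^{2\ell}$ becomes a field $\tilde X_J$ acting in $W_J=\{2J-1,2J,2J+1\}$. The window $\{J\}$ becomes a conditional expectation contained in $W_J$. The function

$$\tilde\rho_J=H_{2\ell}(s_{2J+1}+s_{2J+2})-H_{2\ell}(s_{2J-1}+s_{2J})-\tilde X_J^*1$$

is centered there, and has size $\Lambda\ell^{-2}$.

Let $T_J=\hat X_J-\tilde X_J-Y_J$. Its Gaussian value vanishes by (6.4), so its coefficients have size $\Lambda\ell^{-3/2}$. We enlarge all windows to $W_J$. By Lemma 4(b), (6.1) and (6.3), this costs $\Lambda\ell^{-2}\cdot\ell^2d_ud_v$. The difference of the two sides of (6.7) is then

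$$\approx\sum_J\Big\{(v_\ell,T_Ju_\ell)+\big[\tfrac12\rho_{2J-1}+\rho_{2J}+\tfrac12\rho_{2J+1}-\tilde\rho_J\big]_{W_J}\Big\}.$$

By Lemma 4(a), we may replace $(v_\ell,T_Ju_\ell)$ by $[T_J^*1]_{W_J}$, at a total cost of $\Lambda\ell^{-3/2}\cdot\ell^{1/2}d_u\cdot\ell\,d_v$. Since $Y_J^*1=0$, the functions in the brackets add up to $g_{J+1}-g_J$, where

$$g_J=\tfrac12H_\ell(s_{2J-1})+\tfrac12H_\ell(s_{2J})-H_{2\ell}(s_{2J-1}+s_{2J})+Z_J^*1 .$$

The Gaussian value of the first three terms is $-:\!G(x,y,y)\!:$, and that of the last is $+:\!G(x,y,y)\!:$. So $g_J$ has size $\Lambda\ell^{-2}$. By Lemmas 5(c) and 4(a), it is centered in $\{2J-1\}$. Lemma 4(c) and (6.1) now prove (6.7).

For (6.8), the chain rule gives

$$\partial_i^ru_\ell=(\partial_i^ru_{2\ell})\circ\Phi_\ell+\sum_J(\partial_i^rm_J)^{\rm T}(\partial^\ell_{2J-1}u_{2\ell})\circ\Phi_\ell .$$

The tent at $ir$ vanishes at all other multiples of $r$. For a given $J$, therefore, $\partial_i^rm_J$ is nonzero for only three values of $i$, and it is at most $\Lambda\ell^{-1/2}$. By (6.1), the second term, as a vector indexed by $i$, has Euclidean norm at most $\Lambda|\nabla u_\ell|$. The first term has norm at most $C\sqrt r\,|\nabla u_\ell|$. The same holds for $v_\ell$.

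The coefficients $k$ at level $r$ have size $\Lambda r^{-1/2}$. The map changes slopes, and hence $k$, by at most $\Lambda/\ell$. So $\mathcal S_r$ changes by at most

$$\Lambda\big(r^{-1/2}\cdot r^{1/2}+\ell^{-1}\cdot r\big)d_ud_v\le\Lambda d_ud_v .$$

The argument applies equally to $\Phi_*$, whose additional tilt has size $\Lambda/L$. ∎

### 6.4 The largest scale

Add the $O(K^2)$ relations of Lemma 6 and subtract (6.5). With (5.5), this gives

$$(V,\mathcal L_\omega u)-\sum_j(v^3,X_j^Ru^3)\approx\mathcal B(v_{\ell_*},u_{\ell_*}), \tag{6.10}$$

$$\mathcal B(v,u)=\sum_{j=1}^4\big\{(v,(X_j^{\ell_*}-\tilde X_j)u)+[\rho_j]_{\{j\}}\big\}.$$

Here $\tilde X_j$ is the pullback of $X_j^{\ell_*}$ through $\Phi_*$. In this subsection we drop the subscript $\ell_*$ on $u$ and $v$.

The sizes (6.9) hold with $\ell=\ell_*$, and $E_{\{j\}}\rho_j=0$. By (6.1), for bounded $e$,

$$|\mathcal B(e,u)|\le\Lambda L^{-1}\|e\|\,d_u+\varepsilon,$$

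and likewise with $v$ in place of $u$. Furthermore, $\sum_j\tilde X_j^*1=0$ and $\sum_j((X^{\ell_*}_j)^*1+\rho_j)=0$. The product rule then gives

$$\mathcal B(v,u)+\overline{\mathcal B(u,v)}=-\sum_j\mathbb E\big[\rho_j(u-E_{\{j\}}u)(\bar v-E_{\{j\}}\bar v)\big]\approx0. \tag{6.11}$$

The same identity shows $|\operatorname{Re}\mathcal B(u,u)|\le\Lambda d_u^2$.

Suppose $d_u\le d_v$ and write $\mathcal B(v,u)=\mathcal B(v-u,u)+\mathcal B(u,u)$. By Jensen's inequality, $\|v-u\|\le\Delta+\varepsilon$. Hence

$$|\operatorname{Re}\mathcal B(v,u)|\le\Lambda\big(d_ud_v+L^{-1}\Delta\min(d_u,d_v)\big). \tag{6.12}$$

If $d_v<d_u$, first exchange the two functions by (6.11).

## 7. Passing to the Burgers mesh

The fourth step repeats Section 5.4 with $\pi^0$ and $H^0$ in place of $\pi$ and $F$. Now both sublattices are continuous, and the identities of Lemma 5(c) are exact. The covariance argument applies in both directions. Thus $u^4$ and $v^3$ are smooth, with gradients bounded by $L$, and

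$$\|\nabla u^4\|\le CN(u^3)\le\Lambda d_u,\qquad\|\nabla v^3\|\le CN(v^4). \tag{7.1}$$

By (2.5), Lemma 4(a) and the analogue of (5.4),

$$\sum_j(v^3,X_j^Ru^3)\approx\sum_j(v^4,X_j^Ru^4). \tag{7.2}$$

In the fifth step we fill in Gaussian bridges and translate the profile by an independent uniform $o\in\delta\mathbb Z\cap[0,R)$. Thus $U$ is the average over $o$ of $u^4$, evaluated on the heights at $o+R\mathbb Z$. This averaging makes the bounds uniform in $\delta$. Each site belongs to exactly one of the $R/\delta$ grids, so

$$\mathcal E_{\rm B}(U)=R^{-1}\|\nabla u^4\|^2 .$$

The linear part of $(v,\mathcal L_{\rm B}U)$ is therefore $\approx0$.

On an interval $W$ of length $r$, the Gaussian Poincaré inequality reads $\|v\|_W^2\le Cr^2\mathcal E_{\rm B}(v;W)$, where the Dirichlet form is restricted to $W$. It gives $N(v^4)\le\Lambda d_v$, which starts the backward chain of bounds.

The nonlinear part of $(v,\mathcal L_{\rm B}U)$ is the average over $o$ of $\sum_j(v,\beta^\delta_x\cdot\partial_ju^4)$, with $x=o+jR$. We replace $\beta^\delta$ by $\beta^R$ through successive doubling, as in [26]. Let $r\le R/2$ and $W=(x-2r,x)\cup(x,x+2r)$. Conditional expectation acts on a Wick polynomial by conditioning its arguments, so $E_W\beta_x^r=\beta_x^{2r}$. The function $\partial_ju^4$ does not depend on the heights in $W$. Moreover,

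$$\mathbb E\big[|\beta_x^r|^2\,\big|\,h^4\big]\le Cr^{-2}\big(1+R^{-2}|s_j|^4+R^{-2}|s_{j+1}|^4\big).$$

Subtracting $E_Wv$ from $v$, we obtain

$$\big|(v,(\beta_x^r-\beta_x^{2r})\cdot\partial_ju^4)\big|\le\mathcal E_{\rm B}(v;W)^{1/2}\big(\Lambda\|\partial_ju^4\|+\varepsilon\big).$$

The average over $o$ of $\sum_j\mathcal E_{\rm B}(v;W)$ is at most $(4r/R)\mathcal E_{\rm B}(v)$. So the doubling at scale $r$ costs $\Lambda(r/R)^{1/2}d_ud_v$. This is summable over dyadic $r$, uniformly in $\delta$. Therefore

$$(v,\mathcal L_{\rm B}U)\approx\sum_j(v^4,X_j^Ru^4). \tag{7.3}$$

Together, (6.10), (6.12), (7.2) and (7.3) give (4.5).

Finally, except with probability $\varepsilon$, the third step moves the profile by at most $\Lambda$. Each other step moves it by an oscillation over a length $O(R)$, which is at most $\Lambda$ with the same exception. This proves Proposition 3, and with it Theorem 1. ∎

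## 8. Discussion

*Relation to the simulations.* By Corollary 2, the conflict between the exponents reported in [1] and [8] cannot be resolved by assigning different asymptotic exponents to the two models. If the peak widths of the Burgers system grow as $t^{2/3}$, the deviations seen for the gas are transient. If those deviations persist, the Burgers system shares them. Our logarithmic factors are too large for a quantitative statement at the simulated times.

*Earlier comparison methods.* Controlling an asymmetric perturbation by the Dirichlet form is the idea of Varadhan's sector condition [24]. It underlies the comparison theorems of [13, 14], and Lemma 4 is an elementary version of it. Exclusion processes have also been compared with Gaussian models by removing the hard core in a chaos expansion. In [15] the constants depend on the degree. An asymptotically sharp comparison in two dimensions was obtained in [16]. Our argument uses no expansion of the resolvent, which is why it applies when neither model can be solved.

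*Logarithms.* Some loss in (4.1) should be expected. For $G=0$ the Burgers system is linear, whereas a cubic term in the current already makes the diffusivity of a lattice gas diverge [27].

## 9. Summary and outlook

For lattice gases satisfying (H1)–(H3), the quadratic couplings determine the size of the stationary fluctuations up to logarithms. In particular, the two-lane gas and the Burgers system with $\lambda=2-\gamma^{-1/2}$ have the same scaling exponents for every $\gamma>0$.

The values of these exponents remain open for general $G$, but they can now be studied in whichever model is more convenient. Equality of the scaling functions would require an asymptotically vanishing error in (4.5). It would also be of interest to treat degenerate modes with a nonzero common velocity, and steady states which are not of product form.

## Appendix A. Proof of Lemma 5

Let $Z(\theta)=\mathbb Ee^{\theta\cdot\varphi}$ and $\hat H(\theta)=\hat F(\theta)-\mathsf j\cdot\theta$. Fix an even smooth cutoff $\chi$ with small support, equal to $1$ on a small cube around $0$. For $\Theta=1,\theta,\hat H,\hat F$, set

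$$I_\ell[\Theta](s)=(2\pi)^{-n}\int\chi(\xi)\,\Theta(i\xi)\,Z(i\xi)^\ell e^{-i\xi\cdot s}d\xi .$$

This is the convolution of a fixed Schwartz function with the law of $h_\ell-h_0$, which is supported in $|s|\le C\ell$. For these functions, and for those with Gaussian tails below, a uniform error $\varepsilon$ therefore implies an error in the sense of $\doteq$.

Away from the dual lattice of $\Gamma$ one has $|Z(i\xi)|<1$. Also $e^{-c\ell}\le\varepsilon$, since $\ell\ge R/2$. Fourier inversion gives part (b) with $I_\ell[1]$ and $I_\ell[\hat F]$ in place of $\pi_\ell$ and $F_\ell\pi_\ell$. It also gives $I_\ell[\Theta]*I_\ell[1]\doteq I_{2\ell}[\Theta]$. The Fourier supports are small, so Poisson summation turns the integrals in part (c) into sums over any coset, without error. Note also that

$$I_\ell[\hat F]=I_\ell[\hat H]-\mathsf j\cdot\nabla I_\ell[1].$$

Put $s=\sqrt\ell\,z$, with $z$ complex and $|z|\le3K$. Restrict the integral to the cube, and shift the contour from $\theta=i\xi$ to $\theta=(z+i\zeta)/\sqrt\ell$. The errors are $O(e^{-c\ell+CK\sqrt\ell})$, which is negligible even relative to $\pi_\ell^0(s)$. On the new contour,

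$$\ell\log Z(\theta)-\theta\cdot s=-\tfrac12z\cdot z-\tfrac12|\zeta|^2+O\big(\ell^{-1/2}|z+i\zeta|^3\big).$$

For a small cube, the last term is at most $\frac14|\zeta|^2+C$. The Gaussian average over $\zeta$ of $G(z+i\zeta,z+i\zeta,z+i\zeta)$ is $:\!G(z,z,z)\!:$. With (3.1), we obtain

$$\frac{I_\ell[1]}{\pi_\ell^0}=1+O(K^3\ell^{-1/2}),\qquad\frac{I_\ell[\hat H]}{I_\ell[1]}=H_\ell^0+O(K^6\ell^{-2}).$$

Cauchy's estimate bounds the $z$-derivatives of the first error for real $|z|\le2K$. For real $|z|\ge K$, shift the contour by $Kz/|z|$ instead of $z$. This gives $|I_\ell[\Theta]|\le\varepsilon$.

Let $\psi$ be a smooth cutoff with bounded $z$-derivatives, equal to $1$ for $|z|\le K$ and to $0$ for $|z|\ge2K$. Define

$$\pi_\ell=c_\ell\big(\psi I_\ell[1]+(1-\psi)\pi^0_\ell\big),\qquad H_\ell=\psi\,\frac{I_\ell[\hat H]}{I_\ell[1]}+(1-\psi)H_\ell^0,$$

where $c_\ell=1+O(\varepsilon)$ normalizes. Part (a) follows. Moreover $\pi_\ell\doteq I_\ell[1]$, $H_\ell\pi_\ell\doteq I_\ell[\hat H]$ and $F_\ell\pi_\ell\doteq I_\ell[\hat F]$. This proves (b) and (c). ∎

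## Appendix B. The two-lane model

### B.1 Stationarity and couplings

On a bond, let $(\sigma,\sigma')$ be the occupations of lane 1 and $(\tau,\tau')$ those of lane 2. The single-site weight is $\gamma^{-\sigma\tau}$, up to conserved factors. Lane 1 contributes to $\mathcal L_x^*1$ the amount

$$(1-\sigma)\sigma'\gamma^{(1-\tau)\tau'}-\sigma(1-\sigma')\gamma^{\tau(1-\tau')}=\sigma'-\sigma+(\gamma-1)A,$$

where $A=(1-\sigma)\sigma'(1-\tau)\tau'-\sigma(1-\sigma')\tau(1-\tau')$. By reflection, lane 2 contributes $\tau-\tau'-(\gamma-1)A$. Thus (H1) holds with $F=\eta_1-\eta_2$, and

$$\hat F(\theta)=\frac{w\sinh(\theta_2/\sqrt w)}{(1-w)\cosh(\theta_1/\sqrt{1-w})+w\cosh(\theta_2/\sqrt w)}=\sqrt w\,\theta_2-\frac{\sqrt w}6\Big(3\theta_1^2\theta_2+\big(3-\tfrac1w\big)\theta_2^3\Big)+O(|\theta|^5).$$

This gives (H3) and (3.2). The prefactor $b$ agrees with [8] and is twice the one printed in [1], where it only sets the time scale.

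### B.2 Polynomial gap

Take $m$ sites with particle numbers $N_1,N_2$, and let $\mathcal D=\sum_x\mathcal E_x(u)$. Every exchange within a lane has a positive rate in one direction and changes the weight by a bounded factor. Its mean square effect on $u$ is thus at most $C\mathcal D$. The same follows for the exchange of two neighboring sites in both lanes.

Given the number $k$ of doubly occupied sites, the measure is uniform over permutations. A permutation is a product of at most $m^2$ neighbor transpositions. Hence $\mathbb E\operatorname{Var}(u|k)\le Cm^4\mathcal D$.

Let $u_k=\mathbb E[u|k]$. The law of $k$,

$$p_k\propto\frac{\gamma^{-k}}{k!\,(N_1-k)!\,(N_2-k)!\,(m-N_1-N_2+k)!},$$

is log-concave and hence unimodal. One exchange maps the configurations at level $k$ that begin with $(10,01)$ bijectively onto those at level $k+1$ that begin with $(00,11)$. Both sets have conditional probability at least $m^{-2}$. Comparing $u_k$ and $u_{k+1}$ with the averages over these sets gives

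$$\min(p_k,p_{k+1})\,|u_{k+1}-u_k|^2\le Cm^6\mathcal D .$$

Summing along the path from $k$ to the mode yields $\operatorname{Var}(u_k)\le Cm^9\mathcal D$. This proves (H2).

## Appendix C. The bound (4.3)

For the gas, $\Xi(s)$ differs from $a\cdot(h_0(s)-h_0(0))$ by $O(L+s)$. The height $h_0$ makes bounded jumps at a bounded rate, which gives (4.3).

For (2.3), let $\bar h$ be the mean height over one period. In $L^4$, $\Xi(s)$ differs from $a\cdot(\bar h(s)-\bar h(0))$ by $O(\sqrt L)$. The increment of $\bar h$ is a Brownian motion with covariance $BB^{\rm T}/L$, plus the time integral of

$$L^{-1}\sum_k\tfrac13(2+\cos k\delta):\!G(\hat\phi_k,\hat\phi_{-k})\!:\,.$$

Here $\hat\phi_k$ are the normalized Fourier modes of the slope, with $k\in(2\pi/L)\mathbb Z$ and $-\pi/\delta<k\le\pi/\delta$. The term $k=0$ contributes $O(s/L)$.

The symmetric part $\mathcal L_{\rm s}$ of the generator acts on mode $k$ as an Ornstein–Uhlenbeck operator with rates of order $k^2$. The remaining terms therefore equal $\mathcal L_{\rm s}\Psi$ for a quadratic $\Psi$ with

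$$\delta^{-1}\sum_x|\partial\Psi/\partial h_x|^2\le CL^{-2}\sum_{k\ne0}k^{-2}|\hat\phi_k|^2 .$$

The right side is bounded in $L^2$, uniformly in $L$ and $\delta$. As in [28], add Itô's formula for $\Psi$ along the process and along its time reversal. This writes $\int_0^s\mathcal L_{\rm s}\Psi$ as a sum of two martingales. By the Burkholder–Davis–Gundy inequality, its $L^4$ norm is $O(\sqrt s)$. This proves (4.3).
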